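# Complete Ricci-flat metrics with principal orbit $Q^{1,1,1}$, $M^{1,1,0}$, or another circle bundle over a Kähler–Einstein product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reidegeld classified the cohomogeneity one metrics with principal orbit $Q^{1,1,1}$ or $M^{1,1,0}$ and holonomy in $\mathrm{Spin}(7)$. We remove the holonomy hypothesis and classify all complete Ricci-flat metrics with these orbits. This follows from a theorem, valid in every even dimension at least six, on sums of copies of a line bundle over a product of Fano Kähler–Einstein manifolds. The theorem gives a sharp existence criterion and determines the asymptotics and holonomy of every complete solution. It also produces families of asymptotically conical Ricci-flat metrics with generic holonomy.

## 1. Introduction

### Known results

Let $\Sigma_q$ be the circle bundle over $(\mathbb{CP}^1)^3$ or $\mathbb{CP}^2\times\mathbb{CP}^1$ whose Euler class has positive coefficients $q=(q_i)$ with greatest common divisor $1$. It is homogeneous under $G=SU(2)^3$ or $G=SU(3)\times SU(2)$, respectively. These are the spaces $Q^{k,l,m}$ with $klm\ne0$ and $M^{k,l,0}$ with $kl\neq0$. In particular,
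$$Q^{1,1,1}=\Sigma_{(1,1,1)},\qquad M^{1,1,0}=\Sigma_{(3,2)}.$$
Reidegeld [R] proved that a $G$-invariant parallel $\mathrm{Spin}(7)$-structure forces the orbit to be one of these two. The metric is then explicit and has holonomy $SU(4)$.

For circle bundles over Kähler–Einstein products, the complete Ricci-flat metrics I know of in the literature come from explicit integration.

- With one factor the equations are integrable (Calabi [Ca], Bérard-Bergery [BB], Page–Pope [PP]).
- With several factors the Kähler solutions are explicit [WW, DW, CGLP].
- Wang–Wang [WW] found special explicit non-Kähler solutions. In the notation below these have $\beta_i$ quadratic in $s$, and they require $mq_i<p_i$ for all $i$.

Wink [Wi] constructed non-explicit, non-Einstein Ricci solitons on the associated line bundles. Non-explicit Ricci-flat metrics with other principal orbits are due to Böhm [Bö] and Chi [Ch1, Ch2].

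### The result in dimension eight

AC means asymptotically conical, and ALC means asymptotic to a circle bundle of constant fibre length over a cone. Precise definitions follow below.

**Theorem A.** Consider complete Ricci-flat $8$-manifolds with an isometric $G$-action whose principal orbit is $\Sigma_q$.

1. For $Q^{1,1,1}$ they are exactly the following.
   - On $\mathcal O(-1,-1,-1)\to(\mathbb{CP}^1)^3$ there is one metric for each invariant metric on the zero section. It is ALC with holonomy $SO(8)$.
   - On $\mathcal O(-1,-1)^{\oplus2}\to(\mathbb{CP}^1)^2$ there is a ray of metrics, with parameter $\kappa\ge0$, for each invariant metric on the zero section. For $\kappa=0$ the metric is AC with holonomy $SU(4)$. For $\kappa>0$ it is ALC with holonomy $SO(8)$.
2. For $M^{1,1,0}$ the manifold is the canonical bundle of $\mathbb{CP}^2\times\mathbb{CP}^1$. There is one metric for each invariant metric on the zero section, and it is AC with holonomy $SU(4)$.
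3. Over $(\mathbb{CP}^1)^3$, an example exists if and only if $\min q_i=1$. Over $\mathbb{CP}^2\times\mathbb{CP}^1$, one exists if and only if $q_1\le2$, or $q_2=1$, or $q=(3,2)$. Whenever an example exists, an AC example exists.
4. Every example is AC or ALC. Apart from the $SU(4)$ metrics in 1 and 2, all have holonomy $SO(8)$.

So for $M^{1,1,0}$, Ricci-flatness alone forces holonomy $SU(4)$. For $Q^{1,1,1}$, Ricci-flatness and Euclidean volume growth force it. Section 8 also treats orbifolds and corrects the smoothness statements for $M^{1,1,0}$ in [R].

### The general result

For $1\le i\le r$, let $(B_i,g_i,\omega_i)$ be a compact connected Kähler–Einstein manifold of complex dimension $n_i\ge1$. Normalise so that $[\omega_i/2\pi]$ is an indivisible integral class, and assume $\mathrm{Ric}(g_i)=p_ig_i$ with $p_i>0$. Let $L\to\prod B_i$ have $c_1(L)=-\sum q_i[\omega_i/2\pi]$, with integers $q_i\ge1$. Put
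$$M=L^{\oplus m},\qquad r,m\ge1,\quad (r,m)\ne(1,1).$$
Then $c_1(M)=\sum(p_i-mq_i)[\omega_i/2\pi]$.

If $m=1$, let $I=\{1,\dots,r\}$. If $m\ge2$, let $I=\{0,\dots,r\}$, where $B_0=\mathbb{CP}^{m-1}$, $n_0=m-1$, $p_0=m$ and $q_0=1$. Sums over $i$ run over $I$ unless stated otherwise. Put
$$n=\sum n_i,\qquad d=2n+1,\qquad \mu_i=p_i/q_i.$$
The unit sphere bundle $\Sigma\subset M^{2n+2}$ is a circle bundle over $\prod_{i\in I}B_i$. It has a connection form $\theta$ with $d\theta=\sum q_i\omega_i$.

A smooth metric near the zero section is *admissible* if, off the zero section, it has the form
$$g=dt^2+f(t)^2\theta^2+\sum a_i(t)^2g_i. \tag{1}$$
Here $t$ is a function of the fibre norm and equals the distance to the zero section. We identify metrics that differ by a radial diffeomorphism. Write $a_*=f$, and let the index $j$ run over $I\cup\{*\}$.

We call $g$

- **AC** if $a_j=\bar a_jt\,(1+O(t^{-\delta}))$ for all $j$, with constants $\bar a_j>0$;
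- **ALC** if $f=f_\infty(1+O(t^{-\delta}))$ with $f_\infty>0$, and $a_i^2=\frac{p_i}{2n-1}t^2(1+O(t^{-\delta}))$ for all $i$.

Here $t\to\infty$ and $\delta>0$, and the errors obey the same bound after any number of derivatives $t\partial_t$.

**Theorem B.** The germs of admissible Ricci-flat metrics are parametrised by
$$\Lambda=\{b\in\mathbb R_{>0}^r\}\quad(m=1),\qquad \Lambda=\{(b,\kappa)\in\mathbb R_{>0}^r\times\mathbb R\}\quad(m\ge2),$$
where $\sum_{i\ge1}q_ib_ig_i$ is the metric on the zero section. The maximal extension $g_\lambda$ of each germ is ALC, AC or incomplete. The ALC and incomplete parameters form open sets, and the AC parameters form a closed real-analytic subset of $\Lambda$.

For $m=1$:

- **(a)** If $p_i=q_i$ for all $i$, every $g_\lambda$ is Kähler and AC.
- **(b)** If $p_i\ge q_i$ for all $i$, not always with equality, every $g_\lambda$ is ALC.
- **(c)** If $p_i\le q_i$ for all $i$, not always with equality, every $g_\lambda$ is incomplete.
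- **(d)** If $p_i-q_i$ takes both signs, all three types occur, and the AC set has codimension one.

For $m\ge2$ and any fixed $b$:

- **(e)** The metric is ALC for all large $\kappa$. It is incomplete whenever
$$(m-1)\kappa<\sum_{i\ge1}\frac{n_i}{b_i}\Big(1-\frac{\mu_i}{m}\Big).$$
It is AC for a finite, nonempty set of values of $\kappa$.
- **(f)** If $p_i=mq_i$ for all $i$, the metric is ALC for $\kappa>0$, Kähler and AC for $\kappa=0$, and incomplete for $\kappa<0$.

Every complete $g_\lambda$ other than the Kähler metrics in (a) and (f) has holonomy $SO(2n+2)$.

Thus for $m\ge2$, every metric $\sum_{i\ge1} q_ib_ig_i$ on the zero section extends to a complete AC Ricci-flat metric, with no condition on $c_1(M)$. For example, $\mathcal O(-q)^{\oplus2}\to\mathbb{CP}^1$ carries one with holonomy $SO(6)$ for every $q\ge2$.

The new content is the treatment of all solutions: the trichotomy, the existence criterion, the classification when $c_1(M)=0$, the non-Kähler AC metrics, and the ALC families beyond the explicit examples. When $c_1(M)\neq0$, I do not prove that the AC value of $\kappa$ in (e) is unique.

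Normalising by the mean curvature is standard (see [Ch1, Wi]), and the function $\Phi$ in Section 5 is the Bishop–Gromov form of the Lyapunov argument in [Bö]. Finding AC metrics between ALC and incomplete ones follows an idea used for special holonomy in [FHN, Le]. The additional ingredients are the monotonicity formula (7), the trapping region of Section 4, and Lemma 6.

## 2. The equations

Let a dot denote $d/dt$. Put $h_j=\dot a_j/a_j$, $d_*=1$, $d_i=2n_i$ and $H=\sum d_jh_j$. The Ricci eigenvalues of a level set of $t$ are
$$\mathrm{ric}_*=\sum\frac{n_iq_i^2f^2}{2a_i^4},\qquad \mathrm{ric}_i=\frac{p_i}{a_i^2}-\frac{q_i^2f^2}{2a_i^4}.$$
The metric (1) is Ricci-flat if and only if
$$\dot h_j+Hh_j=\mathrm{ric}_j,\qquad \dot H=-\sum d_jh_j^2. \tag{2}$$
These formulas are standard [WZ, WW].

Put $s=\int_0^tf\,dt$, and let a prime denote $d/ds$. Define
$$A=\tfrac12f^2,\qquad \beta_i=a_i^2/q_i,\qquad w_i=\beta_i',\qquad y_i=1/\beta_i,\qquad x_i=w_iy_i,$$
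$$v=\prod\beta_i^{n_i},\qquad \xi=v'/v=\sum n_ix_i,\qquad P=A'+A\xi.$$
Then $\mathrm{ric}_*=A\sum n_iy_i^2$, $\mathrm{ric}_i=\mu_iy_i-Ay_i^2$ and $fH=A'+2A\xi$. Equations (2) become
$$(vA')'=vA\sum n_iy_i^2,\qquad (vAx_i)'=v(\mu_iy_i-Ay_i^2), \tag{3}$$
$$E:=\sum n_i(2x_i'+x_i^2+y_i^2)=0. \tag{4}$$
They imply the first-order system
$$\begin{aligned}
y_i'&=-w_iy_i^2, & Aw_i'&=\mu_i-Pw_i+Ay_i(w_i^2-1),\\
A'&=P-A\xi, & P'&=-\tfrac12A\sum n_iy_i^2(w_i^2-1).
\end{aligned} \tag{5}$$

Conversely, (5) gives $Ax_i'=\mu_iy_i-Px_i-Ay_i^2$, which is the second equation of (3). It follows that
$$AE=2\sum n_i\mu_iy_i-2P\xi+A\sum n_i(x_i^2-y_i^2).$$
Differentiating with (5) gives $(AE)'=-PE$. Since $(Av)'=Pv$, the quantity $A^2vE$ is constant. If it vanishes, then (4) holds, and the equation for $P'$ gives the first equation of (3). In that case also
$$P'=\sum n_i\mu_iy_i-P\xi. \tag{6}$$

**Lemma 1.** Germs of admissible Ricci-flat metrics correspond bijectively to points of $\Lambda$, through $b_i=\beta_i(0)$ and $\kappa=w_0'(0)$. They satisfy
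$$A'(0)=1,\qquad P(0)=m,\qquad w_i(0)=\mu_i/m,$$
and $P'(0)=-(m-1)\kappa$ if $m\ge2$. The solution of (5) depends analytically on $\kappa$ and on $(y_i(0))_{i\ge1}$. This remains true when some $y_i(0)$ are allowed to vanish.

*Proof.* For an admissible metric, $f^2$ and the $a_i^2$ are smooth even functions of $t$. Moreover $f^2=t^2+O(t^4)$ and, if $m\ge2$, $2a_0^2=t^2+O(t^4)$. So $A$ and the $\beta_i$ are smooth in $s\ge0$, with $A=s\alpha$, $\beta_0=s\gamma$ and $\alpha(0)=\gamma(0)=1$.

In the following systems, $O(s)$ denotes $s$ times an analytic function of $s$ and the unknowns. For $m=1$, (5) reads
$$s\alpha'=P-\alpha+O(s),\quad sP'=O(s),\quad sw_i'=\frac{\mu_i-Pw_i}{\alpha}+O(s),\quad sy_i'=O(s).$$
For $m\ge2$, write $w_0=1+su$ and $P=m+s\nu$. Then, with $i\geq1$,
$$\begin{aligned}
s\gamma'&=1-\gamma+O(s), & s\alpha'&=m-\alpha-(m-1)\alpha/\gamma+O(s),\\
su'&=-u-\frac{\nu+mu}{\alpha}+\frac{2u}{\gamma}+O(s), & s\nu'&=-\nu-(m-1)\alpha u/\gamma^2+O(s),\\
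sw_i'&=(\mu_i-mw_i)/\alpha+O(s), & sy_i'&=O(s).
\end{aligned}$$
The right sides must vanish at $s=0$. This gives the stated initial values and leaves $y_i(0)$ and $u(0)=\kappa$ free. At these values the Jacobian $J$ of the right side is block triangular, with eigenvalues in $\{0,-1,-m\}$.

The deviation $\zeta$ from the initial value satisfies $s\zeta'=J\zeta+\mathcal N(s,\zeta)$, with $\mathcal N$ analytic and $O(|s|+|\zeta|^2)$. For $\zeta=O(s)$ this is equivalent to
$$\zeta(s)=\int_0^1\tau^{-J}\mathcal N(\tau s,\zeta(\tau s))\,\frac{d\tau}{\tau}.$$
We have $\|\tau^{-J}\|\le C\tau^{-1/2}$. So for small $|s|$ the right side is a contraction of a large ball in the norm $\sup|\zeta|/|s|$. On continuous functions this gives uniqueness. On holomorphic functions of $s$ and the parameters it gives existence and analytic dependence. Since $A^2vE\to0$ as $s\to0$, the solution is Ricci-flat.

It remains to check smoothness. Take $\rho=\sqrt{2s}$ as the fibre norm. The tensors $\rho\,d\rho$, $\rho^2\theta$ and $g_F=d\rho^2+\rho^2\theta^2+\frac12\rho^2g_0$ are smooth on $M$; for $m=1$, omit $g_0$ and put $\gamma=1$. Hence
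$$g=\gamma g_F+\frac{\alpha^{-1}-\gamma}{\rho^2}(\rho\,d\rho)^2+\frac{\alpha-\gamma}{\rho^2}(\rho^2\theta)^2+\sum_{i\ge1}q_i\beta_ig_i$$
is a smooth metric. ∎

Let $g_\lambda$ be the maximal solution, defined for $t<T$. It is complete exactly when $T=\infty$. By (3), $vA'$ increases from a nonnegative initial value. Thus **$A'>0$ and $h_*>0$ throughout**. In particular, $s\to\infty$ on a complete solution.

Below, $c$ and $C$ denote positive constants that may depend on the solution. Lemmas 1–3 and Lemma 4(i) also hold, with the same proofs, when $I$ has a single element. We use this in Section 6.

## 3. Completeness

**Lemma 2.** Either $H>0$ everywhere and $T=\infty$, or $H<0$ somewhere and $T<\infty$. In particular, incompleteness is an open condition on $\lambda$.

*Proof.* By (2), $\dot H<0$ and $\dot H\le-H^2/d$. So if $H\le0$ somewhere, then $H$ becomes negative and $T<\infty$.

Suppose $H>0$ and $T<\infty$. Then $\int_{t_0}^T\sum d_jh_j^2\,dt\le H(t_0)$. Hence $\log a_j$ and $\mathrm{ric}_j$ are bounded near $T$. Since $H$ is bounded, (2) shows that the $h_j$ are bounded too. The solution therefore extends past $T$, a contradiction. ∎

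**Lemma 3.** The function $W=\sum n_iy_i(w_i-1)=\xi-\sum n_iy_i$ satisfies
$$W'=-\tfrac12\sum n_i(x_i-y_i)^2\le-\frac{W^2}{2n}. \tag{7}$$
On a complete solution, $W\ge0$. In particular, completeness requires
$$W(0)=(m-1)\kappa+\sum_{i\ge1}\frac{n_i}{b_i}\Big(\frac{\mu_i}{m}-1\Big)\ge0, \tag{8}$$
where the first term is absent if $m=1$.

*Proof.* Equation (4) and $y_i'=-x_iy_i$ give the identity, and Cauchy–Schwarz gives the inequality. A negative value of $W$ would force blow-up at finite $s$. The value $W(0)$ comes from Lemma 1. ∎

On a complete solution we therefore have $\xi\ge\sum n_iy_i>0$. Since $A'>0$, this gives
$$0<Ay_i\le A\xi<P,\qquad P\le fH\le2P. \tag{9}$$
It also gives $\mathrm{ric}_*\le A\xi^2\le H^2/2$. Taking the trace in (2), we obtain
$$\sum d_jh_j^2+2\sum n_i\mu_iy_i=H^2+\mathrm{ric}_*\le\tfrac32H^2. \tag{10}$$

### The normalised flow

Where $H>0$, define
$$d\eta=H\,dt,\qquad \ell_j=h_j/H,\qquad N=\sum d_j\ell_j^2,\qquad u_j=\log(a_jH),$$
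$$Y_i=y_i/H^2=q_ie^{-2u_i},\qquad \varepsilon=AH^2=\tfrac12e^{2u_*}.$$
Put $R_*=\varepsilon\sum n_iY_i^2$ and $R_i=\mu_iY_i-\varepsilon Y_i^2$. Then $\partial_\eta u_j=\ell_j-N$, and (2) becomes the polynomial system
$$\partial_\eta\ell_j=(N-1)\ell_j+R_j,\qquad \partial_\eta Y_i=2Y_i(N-\ell_i),\qquad \partial_\eta\varepsilon=2\varepsilon(\ell_*-N) \tag{11}$$
on the invariant set
$$\mathcal P=\Big\{\sum d_j\ell_j=1,\ \ \sum d_jR_j=1-N\Big\}.$$
On $\mathcal P$ we have $N\ge1/d$.

**A complete solution has a bounded forward orbit in $\mathcal P$, and $\eta\to\infty$.** Indeed, (10) bounds $\ell$ and $Y$. From $\frac{d}{dt}H^{-1}=N\ge1/d$ we get $H\le d/t$, so (10) gives $\beta_i\ge ct^2$. Since $H=\frac d{dt}\log(fv)$, we also have $fv\le Ct^d$ for large $t$. Hence $f\le Ct$, and $\varepsilon$ is bounded. Finally, $\eta=\log(fv)+\text{const}\to\infty$.

Along such an orbit, any polynomial in $(\ell,Y,\varepsilon)$ is uniformly continuous in $\eta$. If it is nonnegative and integrable, it therefore tends to zero.

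## 4. A trapping region

Define
$$\Omega=\{\,w_i>1\text{ and }P<\mu_i\text{ for all }i\in I\,\}.$$
Let $d\sigma=ds/A$, and note that $\sigma\to-\infty$ as $s\to0$. Put $X=A\xi$ and $Z_i=Ay_i=\varepsilon Y_i$. By (5) and (6),
$$\partial_\sigma w_i=\mu_i-Pw_i+Z_i(w_i^2-1), \tag{12}$$
$$\partial_\sigma P=-\tfrac12\sum n_iZ_i^2(w_i^2-1)=\sum n_i\mu_iZ_i-PX. \tag{13}$$

**Lemma 4.** Suppose a solution lies in $\Omega$ at some $s_0>0$.

(i) It stays in $\Omega$ and is complete. Moreover, $\sigma\to\infty$ and $P\to0$.

(ii) It is ALC.

*Proof.* (i) In $\Omega$ the function $P$ decreases. At a first exit time we would thus have $w_i=1$ for some $i$, with $\partial_\sigma w_i=\mu_i-P>0$. This is impossible. In $\Omega$ all $h_j$ are positive, so the solution is complete by Lemma 2. Since $A'\le P\le P(s_0)$, we have $\sigma\to\infty$.

For $s\ge s_0$, (9) gives $Z_i\le P(s_0)<\mu_i$, so $\mu_i-Z_i\ge cZ_i$. By (3),
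$$(vX)'=v\sum n_iy_i(\mu_i-Z_i)\ge c\,(vA')'.$$
Decrease $c$ so that $X\ge cA'$ at $s_0$. Then
$$X\ge cA'\qquad(s\ge s_0). \tag{14}$$
In particular $P=A'+X\le CX$.

By (12), $w_i\ge\min\{w_i(s_0),\,\mu_i/P(s_0)\}>1$. Since $X=\sum n_iZ_iw_i$, equation (13) and Cauchy–Schwarz give $\partial_\sigma P\le-cP^2$. Hence $P\to0$.

(ii) By (9), $\varepsilon\le2P^2\to0$. By (14), $\ell_*=A'/(A'+2X)\le1-c$. All $\ell_j$ are positive, so $\ell_i\le\frac12$ for $i\in I$. Therefore
$$N\le\ell_*+\tfrac12(1-\ell_*)\le1-c/2.$$
Now (11) gives $\partial_\eta\ell_*\le-\frac c2\ell_*+C\varepsilon$, so $\ell_*\to0$. Since $N\ge1/d$, it follows that $\varepsilon$, and then $\ell_*$, decay exponentially in $\eta$.

The function $\Psi=\frac1n\sum n_iu_i$ is bounded below, because the $Y_i$ are bounded. It satisfies
$$\partial_\eta\Psi=-\sum_{i\in I}d_i\Big(\ell_i-\frac1{2n}\Big)^2+\frac{\ell_*}{2n}-\ell_*^2.$$
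The sum of squares is thus integrable, and $\ell_i\to1/2n$. On the $\omega$-limit set $\ell$ is constant, so (11) determines $Y$ there. The orbit therefore converges to the equilibrium
$$e_0:\qquad\varepsilon=\ell_*=0,\qquad \ell_i=\frac1{2n},\qquad \mu_iY_i=\frac{2n-1}{4n^2}.$$

The set $\mathcal P$ is smooth at $e_0$, and $e_0$ is a sink in it. To see this, linearise (11). The pair $(\delta\varepsilon,\delta\ell_*)$ obeys a triangular system with eigenvalues $-1/n$ and $-(1-1/2n)$. On the tangent subspace where this pair vanishes, $\delta N=0$. There each pair $(\delta\ell_i,\delta Y_i)$ evolves by the matrix
$$\begin{pmatrix}-(1-1/2n)&\mu_i\\-2Y_i&0\end{pmatrix},$$
which has negative trace and positive determinant.

So the convergence is exponential in $\eta$. From $\frac d{dt}H^{-1}=N$ we get $tH\to2n$ and $\eta\sim2n\log t$, and then $tH=2n+O(t^{-\delta})$. The formulas $a_i^2=q_i/(Y_iH^2)$ and $\partial_\eta\log f=\ell_*$ give the ALC expansions. The derivative estimates follow inductively from (11). ∎

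## 5. The cone and the trichotomy

**Lemma 5.** System (11) has exactly one equilibrium $e_1\in\mathcal P$ with all $\ell_j=1/d$ and $\varepsilon,Y_i\ge0$. At $e_1$ we have $\varepsilon,Y_i>0$. It is hyperbolic in $\mathcal P$, with exactly one unstable direction.

This equilibrium is the cone over the Einstein metric on $\Sigma$ found by Wang and Ziller [WZ].

*Proof.* The equilibrium equations are $R_j=\bar R:=(d-1)/d^2$ for all $j$. They force $\varepsilon,Y_i>0$. With $z=\varepsilon\bar R$ they read
$$\sum n_iZ_i^2=z,\qquad Z_i(\mu_i-Z_i)=z. \tag{15}$$
Since $|I|\ge2$, we have $Z_i^2<z$, and hence $2Z_i<\mu_i$. Thus
$$Z_i=\frac{2z}{\mu_i+\sqrt{\mu_i^2-4z}}.$$
As $z$ runs over $(0,\min\mu_i^2/4]$, the function $\sum n_iZ_i^2/z$ increases strictly from $0$ to a value greater than $1$. So (15) has a unique solution.

Use the coordinates $(u,\ell)$ near $e_1$. Put
$$S(u)=\sum d_jR_j=\sum n_i(2\mu_iY_i-\varepsilon Y_i^2),$$
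so that $\partial S/\partial u_j=-2d_jR_j$. Then $T_{e_1}\mathcal P=V\oplus V$, where $V=\{\zeta:\sum d_j\zeta_j=0\}$. The linearised flow is
$$\partial_\eta\delta u=\delta\ell,\qquad \partial_\eta\delta\ell=-(1-1/d)\delta\ell+K\delta u,\qquad K=\partial R/\partial u.$$
The operator $K$ is self-adjoint for the inner product with weights $d_j$. Its quadratic form is
$$-\tfrac12\operatorname{Hess}S(\zeta,\zeta)=2\sum n_iY_i\big[Z_i(\zeta_*-2\zeta_i)^2-2\mu_i\zeta_i^2\big].$$
This form is positive on the $\zeta_*$-axis. It is negative definite on $\{\zeta_*=0\}$, because $2Z_i<\mu_i$. So $K$ has one positive eigenvalue, and all the others are negative.

The vector $(1,\dots,1)$ is an eigenvector with eigenvalue $-2\bar R$. Its orthogonal complement $V$ is therefore invariant and contains the positive eigenvector. Each eigenvalue $k$ of $K|_V$ contributes the two roots of $\tau^2+(1-1/d)\tau=k$. Exactly one of all these roots is positive, and the rest have negative real part. ∎

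We use the function $\Phi=\frac1d\sum d_ju_j$. On $\mathcal P$ it satisfies
$$\partial_\eta\Phi=-\sum d_j(\ell_j-1/d)^2. \tag{16}$$

**Lemma 6.** A complete solution that never enters $\Omega$ converges to $e_1$ and is AC.

*Proof.* Let $\mu=\min\mu_i$. We claim that $P>\mu/16$ everywhere.

First, $w_i>-1$ everywhere. This holds initially, and at $w_i=-1$ equation (12) gives $\partial_\sigma w_i=\mu_i+P>0$. Second, (9) and (13) give $\partial_\sigma P\ge-P^2$, that is, $\partial_\sigma(1/P)\le1$.

Suppose $P(\sigma_0)\le\mu/16$. Then $P\le\mu/4$ on $[\sigma_0-12/\mu,\sigma_0]$. At any point of this interval where $w_i\le2$, equations (9) and (12) give
$$\partial_\sigma w_i\ge\mu-2P-Z_i\ge\mu/4.$$
So $w_i$ reaches $2$ within the interval and cannot then fall below $2$. Thus $w_i(\sigma_0)\ge2$ for every $i$, and the solution lies in $\Omega$ at $\sigma_0$. This contradiction proves the claim.

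By the claim and (9), $u_*$ is bounded below. By (10), so are the $u_i$. Hence $\Phi$ is bounded below, and (16) gives $\ell_j\to1/d$. The $\omega$-limit set then consists of equilibria with $\ell_j=1/d$, so it equals $\{e_1\}$.

The convergence is exponential because $e_1$ is hyperbolic. As in Lemma 4, $tH=d+O(t^{-\delta})$. The formula $a_j=e^{u_j}/H$ and (11) give the AC expansions with derivatives. ∎

Lemmas 2, 4 and 6 prove the trichotomy. A solution is ALC exactly when it enters $\Omega$, and this is an open condition on $\lambda$. So the AC set is closed.

**Lemma 7.** The AC set is a real-analytic subset of $\Lambda$.

*Proof.* By the stable manifold theorem for analytic vector fields, $e_1$ has a local stable manifold $\mathcal S$, which is an analytic hypersurface in $\mathcal P$. There is a compact neighbourhood $U\subset\{\varepsilon,Y_i>0\}$ of $e_1$ such that every forward orbit contained in $U$ lies in $\mathcal S$.

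We claim that an orbit which starts close enough to $e_1$ and converges to $e_1$ stays in $U$. Otherwise there are starting points $z_k\to e_1$ whose orbits converge to $e_1$ but meet $\partial U$, at points converging to some $z\in\partial U$. Along these orbits $\Phi(e_1)\le\Phi\le\Phi(z_k)$. So $\Phi$ is constant along the forward orbit of $z$. By (16) and Lemma 5, $z=e_1$, a contradiction.

Now let $\lambda_0$ be an AC parameter, and fix a sufficiently large $s_1$. The point of $\mathcal P$ reached at $s_1$ depends analytically on $\lambda$ near $\lambda_0$. By the claim, the AC set is locally the preimage of $\mathcal S$ under this map. ∎

## 6. Proof of (a)–(f)

**Kähler solutions.** Suppose all $\mu_i=m$, and $\kappa=0$ if $m\ge2$. Put $b_0=0$. Then
$$w_i\equiv1,\qquad P\equiv m,\qquad \beta_i=b_i+s,\qquad A=\frac mv\int_0^sv\,ds$$
solves (5) with the required initial values. By Lemma 1 it is $g_\lambda$. These are the known Kähler metrics, with Kähler form $ds\wedge\theta+\sum q_i\beta_i\omega_i$. They have $H>0$ and never enter $\Omega$, so they are AC. This proves (a) and the case $\kappa=0$ of (f).

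**Solutions that start in $\Omega$.** In case (b),
$$P'=-\frac s2\sum\frac{n_i(\mu_i^2-1)}{b_i^2}+O(s^2).$$
In case (f) with $\kappa>0$, we have $P'(0)<0$ and $w_0=1+\kappa s+O(s^2)$. In both cases $P<m\le\mu_i$ for small $s>0$.

For $i\ge1$, put $G_i=Av\exp\big(-\int_0^sy_i(w_i+1)\,ds\big)$. By (5),
$$\big(G_i(w_i-1)\big)'=G_i(\mu_i-P)/A,$$
which is positive for small $s>0$. Since $G_i(0)=0$, we get $w_i>1$ there. So the solution lies in $\Omega$ and is ALC. This proves (b) and the case $\kappa>0$ of (f).

**Incomplete solutions.** Inequality (8) proves (c), the incompleteness statement in (e), and the case $\kappa<0$ of (f). It also gives incomplete solutions in (d): choose $i$ with $\mu_i<1$ and take $b_i$ small.

**ALC solutions in (d) and (e).** In (d), choose $k$ with $\mu_k>1$ and put $b_k=1$. In (e), put $k=0$ and $\kappa=1$. Consider the solution of (5) with $y_i(0)=0$ for all $i\ne k$, which Lemma 1 provides.

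For this solution $y_i\equiv0$ when $i\ne k$. So $(A,P,y_k,w_k)$ solves the system with index set $\{k\}$. By the argument for (b) and (f), it starts in the region $\Omega$ of that system. By Lemma 4(i), it exists for all $\sigma$ and $P\to0$.

The remaining $w_i$ solve the linear equations $\partial_\sigma w_i=\mu_i-Pw_i$, so they tend to $+\infty$. Thus at some finite $s$ all the strict inequalities defining $\Omega$ hold. By continuous dependence, they still hold there when the $y_i(0)$, $i\ne k$, are small and positive. Those solutions are ALC.

This gives ALC solutions in (d). Rescaling the metric acts by $(b,\kappa)\mapsto(cb,\kappa/c)$. So in (e), for $\kappa>0$, the solution $(b,\kappa)$ is homothetic to $(\kappa b,1)$, and it is ALC for large $\kappa$.

**AC solutions in (d) and (e).** In (d), the complement of the AC set is the disjoint union of two nonempty open sets. The AC set is thus a proper closed analytic subset that disconnects $\Lambda$, so it has codimension one.

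In (e), the line $\{b\}\times\mathbb R$ is connected and meets both open sets. So it meets the AC set. The intersection is a compact analytic subset of $\mathbb R$, hence finite. ∎

## 7. Holonomy

Let $g_\lambda$ be complete. Use orthonormal frames adapted to (1). By the Gauss, Codazzi and O'Neill formulas, the curvature components are linear combinations of
$$\dot h_j,\qquad h_jh_{j'},\qquad a_i^{-2},\qquad fa_i^{-2}h_j,\qquad f^2a_i^{-2}a_{i'}^{-2},$$
with bounded coefficients independent of $t$. Hence $|\mathrm{Rm}|=O(t^{-2})$, and along a radial ray $t^2\mathrm{Rm}$ converges to an operator $\mathrm{Rm}_\infty$. In the AC case this is the curvature operator of the cone over $\Sigma$ at radius one. In the ALC case it is that of the product of $\mathbb R$ with the cone over $\prod_{i\in I}B_i$.

The manifold $M$ is simply connected and not contractible, so it is not flat. As its curvature decays, it is not locally symmetric.

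It is also irreducible. Suppose $M=M_1\times M_2$ is a nontrivial Riemannian product, with $M_1$ noncompact. Curvature decay makes $M_2$ flat. Being simply connected, $M_2$ is then noncompact, so $M_1$ is flat too. This is a contradiction.

By Berger's theorem [Be, Ch. 10], the holonomy is $SO(2n+2)$, $SU(n+1)$, $Sp(\frac{n+1}2)$ or $\mathrm{Spin}(7)$. Suppose it is not $SO(2n+2)$. Then there is a parallel spinor [Wa], and the image of the curvature operator annihilates it. Passing to a subsequential limit along a ray, the image of $\mathrm{Rm}_\infty$ annihilates a unit spinor. A nonzero decomposable $2$-vector acts invertibly on spinors, so this image contains no such $2$-vector.

In the ALC case, take unit vectors $e,e'$ tangent to two different factors $B_i$. Then $\mathrm{Rm}_\infty(e\wedge e')=-e\wedge e'$, a contradiction.

In the AC case, let $e_*$ be the unit vector along the circle, and let $e$ be a unit horizontal vector over $B_i$. Since $d\theta$ is parallel on the base, O'Neill's formulas give
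$$\mathrm{Rm}_\infty(e_*\wedge e)=(K_i-1)\,e_*\wedge e,\qquad K_i=\lim_{t\to\infty}\tfrac12t^2Ay_i^2=\frac{d^2Z_i^2}{2\varepsilon}\Big|_{e_1}.$$
So $K_i=1$ for all $i\in I$, and the $Z_i$ are all equal at $e_1$. By (15), the $\mu_i$ are all equal.

If $m=1$, then (b) and (c) force their common value to be $1$. If $m\ge2$, their common value is $\mu_0=m$, and (f) forces $\kappa=0$. In both cases $g_\lambda$ is one of the Kähler solutions. This completes the proof of Theorem B. ∎

## 8. Proof of Theorem A

Write $\Sigma_q=G/G_0$, where $G_0$ is connected. The isotropy representation is $\mathbb R\oplus\bigoplus V_i$, with $V_i$ tangent to the $i$-th projective factor. The summands are irreducible and pairwise inequivalent:

- For $SU(2)^3$, the weights are the three coordinate functions restricted to the plane $q^\perp$. Since no $q_i$ vanishes, they are nonzero and distinct up to sign.
- For $SU(3)\times SU(2)$, the summands have dimensions $1$, $4$ and $2$. The last is nontrivial because $q_1\ne0$.

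Hence every invariant metric has the form (1) on the regular part.

Suppose the metric is complete and Ricci-flat. The manifold is noncompact, since otherwise Bochner's theorem would make its Killing fields parallel, and they would commute.

If there were no singular orbit, we would obtain a solution of (2) on all of $\mathbb R$, after reflecting at an exceptional orbit if there is one. Then $\dot H\le-H^2/d$ would force $H\equiv0$, and so $h_j\equiv0$. This contradicts $\mathrm{ric}_*>0$.

So there is exactly one singular orbit $G/G_1$. Here $G_1/G_0$ is a sphere of positive dimension, and $G_1$ is connected. The quotient $\mathfrak g_1/\mathfrak g_0$ is a sum of isotropy summands. If it contains some $V_i$, it also contains the trivial summand, because $q_i\ne0$.

Thus $G_1/G_0$ is the restriction of the circle bundle to a product of some number $k\ge0$ of the projective factors. For $k\ge1$, the Gysin sequence shows that its second Betti number is $k-1$. For $k=1$ it is the lens space $S^{2n_i+1}/\mathbb Z_{q_i}$. Therefore either $k=0$, or $k=1$ and $q_i=1$.

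By the slice theorem, the manifold is $L$ in the first case. In the second case it is $L^{\oplus(n_i+1)}$ over the remaining factors. In both cases the metric is admissible, so Theorem B applies. The Fano indices of the projective factors are $(2,2,2)$ or $(3,2)$.

For $q=(1,1,1)$ we are in case (b), or in case (f) with $m=2$. For $q=(3,2)$ only $m=1$ is possible, and we are in case (a).

The Kähler metrics here are irreducible by Section 7. We exclude holonomy $Sp(2)$ as in [R]. The semisimple group $G$ fixes the Kähler form, so it would act trivially on the three-dimensional space of parallel $2$-forms. But every $G$-invariant $2$-form has type $(1,1)$. So the holonomy is $SU(4)$. This proves parts 1 and 2. No other coprime $q$ falls under (a) or (f), so part 4 follows.

By Theorem B, a complete example exists exactly when $q_i<p_i$ for some projective factor, or $q_i=p_i$ for all of them. For coprime $q$ this is the condition in part 3. If some $q_i=1$, then (e) gives an AC example. The remaining cases are $q=(3,2)$, covered by (a), and $q=(2,q_2)$ with $q_2\ge3$, covered by (d). ∎

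**Orbifolds.** Suppose the normal space of the singular orbit is $\mathbb C^m/\mathbb Z_e$, with $\mathbb Z_e$ acting by scalars. Passing to local uniformising charts replaces $\theta$ by $\theta/e$ and each $q_i$ by $q_i/e$. Sections 2–6 use only that the $\mu_i$, $i\ge1$, are positive real numbers, so they apply unchanged.

For $M^{1,1,0}$, the singular orbits $\mathbb{CP}^2$ and $\mathbb{CP}^1$ have normal spaces $\mathbb C^2/\mathbb Z_2$ and $\mathbb C^3/\mathbb Z_3$. Both fall under (f). The complete Ricci-flat orbifold metrics are therefore those with $\kappa\ge0$. They are Kähler and AC for $\kappa=0$, and ALC for $\kappa>0$.

**A correction to [R].** For $M^{1,1,0}$, [R] states that the Kähler metric is smooth for the singular orbit $\mathbb{CP}^2$ and is not a smooth orbifold metric for the other two. This disagrees with the above.

The isotropy group used in [R] is the kernel of the character $(g,h)\mapsto g_{33}^3h_{11}^2$ of $S(U(2)\times U(1))\times U(1)$. It contains $(1,-1)$, so the fibre over $\mathbb{CP}^2$ is $\mathbb{RP}^3$ rather than $S^3$. The same character identifies $M^{1,1,0}$ with the unit circle bundle of the canonical bundle of $\mathbb{CP}^2\times\mathbb{CP}^1$, on which Calabi's metric [Ca] is smooth.
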